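\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Qu}[Thm]{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\De}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\Oo}{\operatorname{O}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Primitive hole stabilizers of large designs}
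\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway's $M_{13}$ puzzle can be played on any supersimple $2$-$(n,4,\lambda)$ design. We construct a new infinite family of designs with primitive hole stabilizer, namely $\SL_{2m}(2)$. We then determine all primitive hole stabilizers when $n$ is large and $n\geq 7\lambda/2$, which proves a conjecture of Gill, Gillespie and Semeraro in this range. For $n$ large and $n\geq(2+\epsilon)\lambda$, we classify the Conway groupoids that are groups, and show that a primitive hole stabilizer is alternating, symmetric, or an affine or classical group over a bounded field.
\end{abstract}

\maketitle

\section{Introduction}

Conway's puzzle \cite{Co1,CEM} is played with twelve counters and one hole on the projective plane $\mathbb{P}_3$ of order $3$, and produces the Mathieu group $M_{12}$. Gill, Gillespie, Nixon and Semeraro \cite{GGNS} observed that the rules make sense on every \emph{supersimple} $2$-$(n,4,\lambda)$ design $\De=(\Omega,\B)$. Here $\B$ is a set of $4$-subsets (lines) of an $n$-set $\Omega$, any two points lie on $\lambda$ lines, and any three lie on at most one. Necessarily $n\geq2\lambda+2$.

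Moving the hole from $a$ to $b$ effects the \emph{elementary move} $[a,b]:=(a,b)\prod(c,d)$, where the product is over the lines $\{a,b,c,d\}$. Put $[a,a]:=1$ and $[a_0,\dots,a_k]:=[a_0,a_1]\cdots[a_{k-1},a_k]$. For a point $\infty$, the permutations $[\infty,a_1,\dots,a_k]$ form the \emph{Conway groupoid} $\L_\infty(\De)$. Those with $a_k=\infty$ form a group acting on $\Omega\setminus\{\infty\}$, the \emph{hole stabilizer} $\pi_\infty(\De)$. We call $\De$ \emph{full} if $\pi_\infty(\De)\geq A_{n-1}$. In this case $\L_\infty(\De)$ is $A_n$ or $S_n$, according as $\lambda$ is odd or even.

The basic problem is to find the groups that arise \cite[Question 8.3]{GGNS}, and in particular to decide whether Conway's example is isolated. Gill, Gillespie and Semeraro conjectured that it is: \emph{if $\pi_\infty(\De)$ is primitive and $\De\neq\mathbb{P}_3$, then $\L_\infty(\De)$ is a group} \cite[Conjecture 1]{GGS}.

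\subsection{Main results and structure of the paper}

We begin with a construction. Let $V=\F_2^{2m}$ with $m\geq2$, and let $\beta$ and $\psi$ be alternating forms on $V$, respectively bilinear and trilinear. Call $(\beta,\psi)$ \emph{admissible} if $\beta_a:=\beta+\psi(a,\cdot,\cdot)$ is non-degenerate for every $a\in V$. Let $\De(\beta,\psi)$ have point set $V$, its lines being the affine planes $\{a,b,c,a+b+c\}$ for which
\begin{equation}\label{e:phi}
\beta(a,b)+\beta(b,c)+\beta(c,a)+\psi(a,b,c)=0.
\end{equation}
For $\psi=0$ this is the symplectic design of \cite{GGS}, with hole stabilizer $\Sp_{2m}(2)$ and Conway groupoid $2^{2m}.\Sp_{2m}(2)$. Theorem A, proved in \S\ref{s:ex}, deals with the other cases.

\begin{thma}
If $(\beta,\psi)$ is admissible, then $\De=\De(\beta,\psi)$ is a supersimple $2$-$(2^{2m},4,2^{2m-2}-1)$ design. If also $\psi\neq0$, then
\[\pi_\infty(\De)\cong\SL_{2m}(2)\quad\text{and}\quad\L_\infty(\De)=\AGL_{2m}(2).\]
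Such designs exist for all $m\geq3$, and fall into at least $2^{m^3/6-O(m^2)}$ isomorphism classes.
\end{thma}

By a \emph{quadric} we mean a level set of a non-degenerate quadratic form on $\F_2^{2m}$. A quadric, with the affine planes that it contains, is a \emph{quadratic design}. For $m\geq3$ it has hole stabilizer $\Oo^\pm_{2m}(2)$ and Conway groupoid $\Sp_{2m}(2)$ \cite[Theorem B]{GGS}. We call a design \emph{standard} if it is isomorphic to a quadratic design or to some $\De(\beta,\psi)$.

Say that a primitive group has \emph{linear type over $\F_q$} if one of the following holds:
\begin{itemize}
\item[(i)] it is affine, of degree a power of the prime $q$;
\item[(ii)] $q$ is even, and the socle is $\Sp_{2m}(q)$ acting on the quadratic forms of one type;
\item[(iii)] the socle is a classical group acting on an orbit of $1$-spaces of its natural module, a space over $\F_q$.
\end{itemize}
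Our second result covers all but an arbitrarily small proportion of the interval $1\leq\lambda\leq n/2-1$. It is proved in \S\ref{s:B}, using \S\ref{s:holes} and \S\ref{s:prim}.

\begin{thmb}
For each $\epsilon>0$ the following holds for all sufficiently large $n$. Let $\De$ be a supersimple $2$-$(n,4,\lambda)$ design with $n\geq(2+\epsilon)\lambda$ that is not full.
\begin{itemize}
\item[(a)] If $\L_\infty(\De)$ is a group, then $\De$ is standard.
\item[(b)] If $\pi_\infty(\De)$ is primitive, then it has linear type over $\F_q$ for some $q\leq(1+\epsilon)n/(n-2\lambda)$.
\end{itemize}
\end{thmb}

Our third result, proved in \S\ref{s:C}, is a complete classification in a range that contains every standard design.

\begin{thmc}
There is a constant $n_0$ with the following property. Let $\De$ be a supersimple $2$-$(n,4,\lambda)$ design with $n\geq n_0$ and $n\geq7\lambda/2$. If $\pi_\infty(\De)$ is primitive, then $\De$ is full or standard. Consequently $\L_\infty(\De)$ is a group, and $\pi_\infty(\De)$ is one of
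\[A_{n-1},\qquad S_{n-1},\qquad \SL_{2m}(2),\qquad\Sp_{2m}(2),\qquad\Oo^\pm_{2m}(2).\]
\end{thmc}

Thus the conjecture has at most finitely many exceptions with $n\geq7\lambda/2$. We do not settle it for the remaining parameters, and we obtain no value for $n_0$; see \S\ref{s:open}. Theorems B and C depend on the classification of finite simple groups.

\subsection{Relation to the literature}

Hole stabilizers with $\lambda\leq2$ were classified in \cite{GGNS}. By \cite[Theorem E]{GGS}, a design other than $\mathbb{P}_3$ is full if $n>9\lambda^2-12\lambda+5$. Gill and Ram\'irez \cite[Theorem B]{GR} reached $n>18\lambda-17$, but left open the actions of $A_m$ and $S_m$ on subsets. Gill, Gillespie, Praeger and Semeraro \cite{GGPS} characterized the Boolean, symplectic and quadratic designs by two combinatorial conditions, which together force $\L_\infty(\De)$ to be a group. Theorem B(a) assumes neither condition.

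Apart from full designs and $\mathbb{P}_3$, the symplectic and quadratic designs were the only known examples with primitive hole stabilizer \cite{survey}. It was suggested in \cite[\S1.2]{GGS} that $\L_\infty(\De)$ consists of automorphisms of $\De$ in every such example. Theorem A disproves this, since $\AGL_{2m}(2)$ is $3$-transitive.

The idea of carrying an invariant structure along with the hole comes from \cite{CEM}. We combine it with the ultraproduct framework of Elek and Szegedy \cite{ES}, the basic argument on quasirandom graphs \cite{CGW}, and the linearity test of Blum, Luby and Rubinfeld \cite{BLR}.

\section{Background}

\subsection{Block designs}

Throughout, $\De$ is a supersimple $2$-$(n,4,\lambda)$ design and $G:=\pi_\infty(\De)$. Let $N\subseteq\Omega^3$ be the set of triples of distinct points that lie on no line, and put
\[F(a,b):=\{y\mid(a,b,y)\in N\},\qquad N_a:=\{(b,y)\mid(a,b,y)\in N\}.\]
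The set $N$ is symmetric. For $a\neq b$ we have $F(a,b)=\Fix[a,b]$, a set of size $n-2\lambda-2$.

\begin{Lem}\label{l:rigid}
Given points $a$ and $y\neq y'$, at most one move $[a,b]$ sends $y$ to $y'$. Hence $\Fix[b,a,c]=F(a,b)\cap F(a,c)$ for distinct $a,b,c$.
\end{Lem}
\begin{proof}
Either $\{a,b\}=\{y,y'\}$ or $\{a,b,y,y'\}$ is a line, and in both cases $b$ is determined. For the second statement, $[b,a,c]$ fixes $y$ exactly when $y^{[a,b]}=y^{[a,c]}$.
\end{proof}

If $R$ is a $G$-invariant set of tuples from $\Omega\setminus\{\infty\}$, put $R_x:=R^{[\infty,x]}$. Since $[\infty,a,b,\infty]\in G$, we have
\begin{equation}\label{e:transport}
R_a^{[a,b]}=R_b\quad\text{for all }a,b\in\Omega.
\end{equation}

\subsection{Permutation groups}

By the O'Nan--Scott theorem \cite[Chapter 4]{DM}, a finite primitive group is affine, almost simple, of simple diagonal type, or contained in $S_s\wr S_r$ in product action with $s\geq5$ and $r\geq2$. A primitive group of degree $s$ not containing $A_s$ has order at most $4^s$ \cite{PS}. We need two further results.

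\begin{Thm}[{\cite[Theorem 1]{LSa}, \cite[Theorem ($*$)]{LSh}}]\label{t:fpr}
Let $c>0$. Let $H$ be an almost simple primitive group of Lie type over $\F_q$, in which some non-identity element fixes at least a proportion $c$ of the points. Then $q$ is bounded in terms of $c$. If the degree is large in terms of $c$, then $H$ is classical and acts on an orbit of one of the following:
\begin{itemize}
\item subspaces of the natural module, which in the presence of a form are totally singular, non-degenerate or one-dimensional;
\item pairs of subspaces of complementary dimensions, the socle being linear;
\item quadratic forms, the socle being symplectic and $q$ even.
\end{itemize}
\end{Thm}

\begin{Thm}[McLaughlin \cite{McL}]\label{t:mcl}
A proper irreducible subgroup of $\SL_d(2)$ that is generated by transvections preserves a non-degenerate alternating form.
\end{Thm}

\subsection{Ultraproducts}\label{sub:ultra}

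To prove Theorems B and C we take a sequence of counterexamples with $n\to\infty$, and form its ultraproduct along a non-principal ultrafilter. We keep the names $\Omega$, $G$, $N$. Ultraproducts of finite sets and maps are called \emph{internal}, and an internal quantity is \emph{finite} if it is bounded along the ultrafilter. It is enough to prove the desired conclusion for the ultraproduct.

Each non-empty internal set carries its Loeb probability measure $\mu$, which extends the limit of normalized counting measure. Every measurable set differs from an internal set by a null set, and Fubini's theorem holds on products of internal sets; see \cite{ES}. We write $\approx$ for equality up to a null set, and use the word \emph{essentially} in the same sense. For all $a\neq b$,
\[\mu(F(a,b))=\delta:=\lim\frac{n-2\lambda}{n}>0.\]

To choose a tuple \emph{generically} from a non-null set is to choose it outside the null sets on which the almost-everywhere statements in use fail. Subtuples of a generic tuple are generic. So are its images under injective internal changes of variables on $\Omega^k$, since these preserve measure.

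\begin{Lem}\label{l:eqdis}
Let $(E_i)_{i\in I}$ be an internal family of subsets of an internal set, and let $J\subseteq I$ be measurable. Suppose that $E_i$ and $E_j$ are essentially equal or essentially disjoint for almost all $(i,j)\in J^2$. Then $\{j\in J\mid E_j\approx E_i\}$ is non-null for almost all $i\in J$. In particular, after a null set of $i\in J$ is discarded, $E_i$ takes only countably many values up to $\approx$.
\end{Lem}
\begin{proof}
Otherwise there are $\theta>0$ and a non-null set of indices with $\mu(E_i)\geq\theta$, almost any two of which give essentially disjoint sets. Choosing more than $1/\theta$ of them generically gives a contradiction.
\end{proof}

Let $W$ be an internal vector space over a finite field. We index its characters by $W^*$, and $\widehat{1}_E$ denotes the Fourier transform of $E\subseteq W$ with respect to $\mu$. The \emph{spectrum} of $E$ is the set on which $\widehat{1}_E$ is non-zero; it is countable by Parseval's identity. If $E=-E$ is non-null, then by Cauchy--Schwarz a non-null set of triples in $E^3$ have their sum in $E$.

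Only finitely many linear functionals vanish almost everywhere on a non-null set $E$. We write $\langle E\rangle$ for their common kernel, which essentially contains $E$.

\begin{Lem}\label{l:span}
Let $E\subseteq W$ be non-null and closed under non-zero scalars, and let $Z\subseteq\langle E\rangle$ be non-null. For some finite $k$, the sum of $k$ independent random elements of $E$ lies in $Z$ with positive probability.
\end{Lem}
\begin{proof}
We may take $E$ and $Z$ internal. The numbers $\nu(\xi)=\widehat1_E(\xi)/\mu(E)$ lie in $[-1,1]$, and $\nu(\xi)=1$ exactly when $\xi$ annihilates $\langle E\rangle$. For $k\geq3$ the probability in question is $\sum_\xi\nu(\xi)^k\,\widehat1_Z(\xi)$. By Parseval, the terms with $|\nu(\xi)|\leq\frac12$ contribute $O(2^{-k})$, and there are finitely many others. So the Ces\`aro limit over $k$ is $|W:\langle E\rangle|\,\mu(Z)>0$.
\end{proof}

A non-null subset $X$ of an $\F_2$-space $V$ is \emph{equidistributed} if every affine subspace of finite codimension $r$ contains a proportion $2^{-r}$ of $X$. A quadric of infinite dimension is equidistributed.

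\begin{Lem}\label{l:blr}
Let $X$ be equidistributed, and let $u$ be an internal map from $X$ to an $\F_2$-space. If $\sum u(y_i)=0$ for almost all $y_0,\dots,y_3\in X$ with $\sum y_i=0$, then $u$ agrees almost everywhere with an affine map.
\end{Lem}
\begin{proof}
For almost all $v\in V$, the function $u(y)+u(y+v)$ has a single value $s(v)$ almost everywhere on $X\cap(X+v)$. By equidistribution $X\cap(X+v)\cap(X+v')$ is non-null for almost all $v,v'$, so $s(v)+s(v')=s(v+v')$ almost always. The linearity test \cite{BLR} says that a map which is additive on almost all pairs agrees almost everywhere with a linear map. Finally, $u(y)=u(y_0)+s(y+y_0)$ for generic $y_0,y$.
\end{proof}

\section{Examples}\label{s:ex}

\begin{proof}[Proof of Theorem A]
The left side of \eqref{e:phi} is symmetric in $a,b,c$ and equals $\beta_a(a+b,a+c)$. It is therefore unchanged when $c$ is replaced by $a+b+c$, so the lines are well defined. For $a\neq b$ the solutions $c$ form an affine hyperplane. Hence $\De$ is a supersimple design with $2\lambda+2=2^{2m-1}$, and $[a,b]$ is the affine map
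\[a+v\longmapsto b+v+\beta_a(a+b,v)(a+b).\]
Take $\infty=0$, so that $G\leq\SL(V)$. Since $n>4\lambda+1$, $G$ is transitive on $V\setminus\{0\}$ by \cite[Lemma 6.1]{GGNS}.

Suppose that $\beta(u,v)=1$. The formula shows that $\tau:=[0,u,v,0]$ interchanges $u$ and $v$, and that it sends $y$ to $y+\psi(u,v,y)u$ whenever $\beta(u,y)=\beta(v,y)=0$. With $w=u+v$, it follows that $\tau^2$ is the map
\begin{equation}\label{e:tv}
y\longmapsto y+\psi(w,v,y)w\qquad(y\in V).
\end{equation}
For fixed $w\neq0$ the vectors $v$ with $\beta(w,v)=1$ span $V$. Taking products, $G$ contains \eqref{e:tv} for all $v$. If $\psi\neq0$, some form $\psi(w,\cdot,\cdot)$ has rank at least $2$, and $G$ contains at least three transvections with centre $w$.

Let $K\trianglelefteq G$ be generated by the transvections in $G$. By Clifford's theorem $V$ is a completely reducible $K$-module. A transvection that preserves both summands of a direct decomposition has its centre in one of them. By transitivity every non-zero vector is a centre, so $K$ is irreducible. The group $\Sp_{2m}(2)$ has just one transvection with each centre, so Theorem~\ref{t:mcl} gives $K=G=\SL(V)$. Now $\L_\infty(\De)=\bigcup_xG\cdot[0,x]$ is a subset of $\AGL(V)$ of size $n|G|$, and so equals $\AGL(V)$.

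For existence, let $V=U\oplus U^*$ with its usual symplectic form $\beta$, and let $\psi$ be pulled back from any non-zero alternating trilinear form on $U$. If $v$ is in the radical of $\beta_a$, then pairing with $U^*$ shows that $v\in U^*$. Then $\beta(v,\cdot)=\beta_a(v,\cdot)=0$, so $v=0$. We obtain $2^{\binom m3}-1$ distinct designs. An isomorphism between two of them normalizes $\AGL(V)$, the group generated by the moves, and is therefore affine. As $|\AGL(V)|=2^{O(m^2)}$, the count follows.
\end{proof}

The smallest of these examples is a $2$-$(64,4,15)$ design with hole stabilizer $\SL_6(2)$.

\begin{remark}
Let $\psi\neq0$, and suppose $f\colon V\to\F_2$ sums to zero on every line. Then $f+f\circ[a,b]$ is affine for all $a,b$, so $f$ is $\AGL(V)$-invariant modulo affine functions. Thus $f$ is quadratic with $\SL(V)$-invariant polar form, and so is affine. Hence the lines span the extended Hamming code, which is completely regular. With \cite[Theorem C]{GGS}, this answers \cite[Question 8.4]{GGNS} positively in the range of our Theorem C.
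\end{remark}

\section{Hole stabilizers}\label{s:holes}

The following count is the basis of the classification. It restricts the way in which a move can separate counters that almost determine one another.

\begin{Lem}\label{l:count}
Let $R$ be a $G$-orbit of tuples $(\y,z_1,\dots,z_t)$, where $\y$ is a non-empty tuple. Suppose that each $z_i$ has an orbit of length at most $m$ under the pointwise stabilizer of the preceding entries. Choose $x,b,c\in\Omega$ and then a tuple in $R_x$, uniformly at random.
\begin{itemize}
\item[(a)] Let $t=1$. The probability that $F(x,b)$ contains $\y$ and $z_1$, while $F(x,c)$ contains $\y$ but not $z_1$, is at most $m/n$.
\item[(b)] The probability that $F(x,b)$ contains the whole tuple, and $F(x,z_t)$ contains $\y$, is at most $tm/n$.
\end{itemize}
\end{Lem}
\begin{proof}
In both events the tuple lies in $R_b$, by \eqref{e:transport}. So there are at most $n|R|$ choices for $b$ and the tuple.

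In (a) there are $n$ choices for $c$. The point $z'=z_1^{[x,c]}$ differs from $z_1$ and satisfies $(\y,z')\in R_c$, so there are at most $m$ choices for it. Lemma~\ref{l:rigid} then determines $x$. This gives at most $mn^2|R|$ of the $n^3|R|$ outcomes.

In (b) put $a=z_t$. The move $[x,a]$ fixes $\y$ and moves $z_t$. Let $z_i$ be the first entry that it moves, and let $z'$ be its image. Then $(\y,z_1,\dots,z_{i-1},z')$ begins a tuple in $R_a$. So there are at most $tm$ choices for $(i,z')$, and again $x$ is determined. This gives at most $tmn|R|$ of the $n^2|R|$ outcomes.
\end{proof}

The same bounds hold for any $G$-invariant distribution on such tuples. From now on we work in the ultraproduct of \S\ref{sub:ultra}.

\begin{Def}
Points $y,z$ are \emph{twins at $x$} if $F(x,y)\approx F(x,z)$. The hole $x$ is \emph{discrete} if almost every point lies in a non-null twin class at $x$. A non-null twin class $T$ is a \emph{loop} if $T\times T$ is essentially contained in $N_x$. A discrete hole with no loop is \emph{degenerate}.
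\end{Def}

By symmetry and Fubini, if a non-null twin class $T$ is not a loop, then $N_x\cap(T\times T)$ is null.

\begin{Lem}\label{l:comb}
Let $A$ be the set of degenerate holes. Suppose there is $\eta>0$ such that $\mu(N\cap(U\times U\times A))\geq\eta\,\mu(U)^2$ for all measurable $U\subseteq A$. Then $A$ is null. In particular, we always have $\mu(A)<1$.
\end{Lem}
\begin{proof}
Suppose that $A$ is non-null. Choose $\theta>0$ and a non-null $U_0\subseteq A$ with this property: each $a\in U_0$ has a twin class of measure at least $\theta$ at every $x\in A$ outside a set of measure $\eta/2$.

Suppose that $U_{i-1}$ has been defined and is non-null. By hypothesis, a non-null set of pairs $(a,y)\in U_{i-1}^2$ satisfy $\mu(F(a,y)\cap A)\geq\eta$. Choose a generic $a_i$ that has a non-null set of such partners $y$. As $a_i$ is discrete, a non-null set $U_i\subseteq U_{i-1}$ of these partners have $F(a_i,y)\approx F_i$ for one set $F_i$. The holes in $A$ have no loops, and $a_i$ is generic. So after removing a null set from $U_i$ we may assume, for each $y\in U_i$, that $a_i$ and $y$ are twins at almost no $x\in F_i\cap A$.

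Let $Z_i$ be the set of $x\in F_i\cap A$ at which the twin class of $a_i$ has measure at least $\theta$. Then $\mu(Z_i)\geq\eta/2$. If $i<j$ then $a_j\in U_i$, so $a_i$ and $a_j$ lie in different classes at almost every $x\in Z_i$. Hence almost every $x$ belongs to at most $1/\theta$ of the infinitely many sets $Z_i$, a contradiction.

If $\mu(A)=1$, then the hypothesis holds with $\eta=\delta$. This gives the last statement.
\end{proof}

\begin{Lem}\label{l:fix}
Some non-identity element of $G$ fixes a non-null set.
\end{Lem}
\begin{proof}
Suppose not, and fix $x\neq x'$. Two distinct permutations of the form $[x,b,x']$ differ by a non-identity element of $\pi_x(\De)$, a conjugate of $G$. Their fixed sets are therefore essentially disjoint, and only countably many of these permutations have a non-null fixed set. Let $g$ be one of them, put $E=\Fix(g)$, and let $S$ be the set of $b\neq x,x'$ with $[x,b,x']=g$.

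For distinct $b,c\in S$ we have $[b,x,c]=[b,x',c]$. Lemma~\ref{l:rigid} gives
\[F(x,b)\cap F(x,c)\subseteq F(x,b)\cap F(x',b)=E.\]
The sets $F(x,b)\setminus E$ are thus pairwise disjoint, so $F(x,b)\approx E$ for all but countably many $b\in S$. Also $S\cap E=\emptyset$. So if $S$ is non-null, it is essentially contained in a twin class at $x$ that is not a loop.

Consequently, for each $x'$, almost every $b$ with $F(x,b)\cap F(x',b)$ non-null lies in a non-null class that is not a loop. For each $b\neq x$, the mean over $x'$ of the measure of this intersection is $\delta^2>0$. By Fubini every $x$ is degenerate, contrary to Lemma~\ref{l:comb}.
\end{proof}

Our next aim is to exclude actions in which a point can be changed one coordinate at a time.

\begin{Def}
Let $H$ be an internal transitive group on an infinite set $X$. A \emph{grid} for $H$ consists of a non-null internal subset $Y$ of a product $Y_1\times\dots\times Y_t$, with $t$ finite, and an internal surjection $\rho\colon Y\to X$ whose fibres have equal size. We require that $(\rho(u),\rho(v))$ lies in a null $H$-orbit on $X^2$ whenever $u,v\in Y$ differ in at most one coordinate.
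\end{Def}

For $u,v\in\prod Y_i$, the \emph{path} from $u$ to $v$ consists of the points $u^{(i)}=(v_1,\dots,v_i,u_{i+1},\dots,u_t)$ for $0\leq i\leq t$. An \emph{$i$-line} is obtained by fixing all coordinates but the $i$th.

\begin{Lem}\label{l:path}
Let $Z\subseteq\prod Y_i$ be non-null, with a measurable equivalence relation. Suppose, for each $i$, that almost every $u\in Z$ is equivalent to a non-null subset of its $i$-line. Then for almost every $u\in Z$ there is a non-null set of $v$ for which the path from $u$ to $v$ stays in the class of $u$. The hypothesis always holds if $Z$ is a single class.
\end{Lem}
\begin{proof}
If $u,v$ are uniform and independent, then each $u^{(i)}$ is uniform, and so avoids the exceptional null sets. The result follows by induction on $i$. The last sentence follows from Fubini's theorem.
\end{proof}

\begin{Lem}\label{l:nogrid}
If $G$ is transitive, then it has no grid.
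\end{Lem}
\begin{proof}
Suppose that $(Y,\rho)$ is a grid. The orbits occurring in the definition form an internal family. So they have a largest valency $m$, and $m/n$ is infinitesimal. For $x\in\Omega$ and $g\in G$ put $\rho_{x,g}(u)=\rho(u)^{g[\infty,x]}$. Choosing $g$ uniformly makes the distributions below $G$-invariant.

Take generic $x$ and $g$, and generic $u,v\in Y$ on a common $i$-line. Let $y,z$ be their images under $\rho_{x,g}$. Lemma~\ref{l:count}(a) gives
\[\mu\big(F(x,y)\cap F(x,z)\big)\cdot\mu\big(F(x,y)\setminus F(x,z)\big)=0.\]
Both sets $F(x,y)$ and $F(x,z)$ have measure $\delta$, so they are essentially equal or essentially disjoint. By Lemma~\ref{l:eqdis}, the twin relation pulled back to $Y$ satisfies the hypothesis of Lemma~\ref{l:path}. Hence $x$ is discrete.

Suppose that $x$ has a loop $T$. By Lemma~\ref{l:path}, a random path lies in $\rho_{x,g}^{-1}(T)$ with positive probability. Let $y_0,\dots,y_t$ be the image of such a path. Its ends form a generic pair in $T$, so $y_0\in F(x,y_t)$. Moreover $\bigcap_iF(x,y_i)$ has measure $\delta$. By Lemma~\ref{l:count}(b), this happens only for a null set of $x$. So almost every hole is degenerate, contrary to Lemma~\ref{l:comb}.
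\end{proof}

\section{Primitive groups}\label{s:prim}

\begin{Thm}\label{t:reduce}
Let $H$ be an internal primitive group on an infinite set $X$, not containing the alternating group on $X$. Suppose that $H$ has no grid, and that some $g\in H\setminus\{1\}$ fixes a non-null set. Then $H$ has linear type over $\F_q$ with $q$ finite.
\end{Thm}
\begin{proof}
Some orbit on $X^2$ is non-null, since otherwise $X$ itself is a grid with $t=1$. We go through the O'Nan--Scott types.

\emph{Affine type.} In characteristic $p$, the element $g$ fixes at most a proportion $1/p$ of $X$. So $p$ is finite and (i) holds.

\emph{Product action.} Let $|X|=s^r$. Divide the coordinates into at most three sets of size at most $r/2$. The proportion of pairs at Hamming distance at most $r/2$ is at most $(2/\sqrt s)^r$. This is infinitesimal because $s\geq5$, so we have a grid.

\emph{Simple diagonal type, with socle $T^k$ and $k\geq3$.} Identify $X$ with $T^{k-1}$, and divide the coordinates into two sets of size at most $j=\lceil(k-1)/2\rceil$. The pairs of cosets having representatives in $T^k$ that differ in at most $j$ places form an $H$-invariant set. Its density is at most $2^k|T|^{j-k+1}\leq(16/|T|)^{k/4}$, which is infinitesimal. Again we have a grid.

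In the remaining cases the socle $S$ is $T$ or $T^2$, with $T$ simple and $|T|$ infinite. We may assume that $g\in S$. Indeed $|S:C_S(g)|$ is infinite, and the mean over $h\in S$ of $\mu(\Fix(g)\cap\Fix(g^h))$ is $\mu(\Fix(g))^2$. So some $g^{-1}g^h\neq1$ fixes a non-null set. This excludes $S=T^2$, where a non-empty fixed set is a coset of a proper subgroup of $T$, and so is null.

\emph{Socle $A_s$.} If a point stabilizer is primitive on $\{1,\dots,s\}$, then its order is at most $4^s$, and all orbits on $X^2$ are null.

Next let $X$ consist of the partitions into $a$ parts of size $b$, where $a,b\geq2$. Say $1^g=2$. In a fixed partition, the part containing $1$ determines the part containing $2$. So for $a\geq3$ the element $g$ fixes at most a proportion $1/a+1/(s-b-1)$ of $X$, and hence $a$ is finite. The size of the intersection of parts from two random partitions is then hypergeometric with infinite variance, so it takes each value with probability zero. An orbit on $X^2$ allows at most $a^2$ values, so all orbits are null.

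Finally let $X$ consist of the $j$-subsets, where $2\leq j\leq s/2$. If $j^2/s$ is infinite, the same variance argument applies. Otherwise the disjoint pairs of subsets of sizes $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$ form a non-null set $Y$, and we let $\rho$ be their union. By Markov's inequality, two random $j$-sets share at least $\lfloor j/2\rfloor$ points with probability at most $3j/s$. So this is a grid.

\emph{Socle of Lie type.} By Theorem~\ref{t:fpr}, $H$ is classical over a finite field, and its natural module $W$ has infinite dimension. Unless (ii) holds, $X$ consists of subspaces $U$, or of pairs with smaller member $U$. We may assume that $j=\dim U\leq\frac12\dim W$. By Witt's lemma, each orbit of the quasisimple classical group on linearly independent tuples of finite length is non-null, as is each orbit on $W^*\setminus\{0\}$.

Suppose that $j$ is infinite. Regard $g$ as a non-scalar linear map, and choose $U$ at random. If $v$ is not an eigenvector of $g$, then $v^g$ has a non-null orbit under the stabilizer of $v$, whereas $U$ is null. So the probability that $v^g\in U$, given that $v\in U$, is zero. Thus almost every $g$-invariant $U$ consists essentially of eigenvectors. Two eigenspaces cannot both meet $U$ in finite codimension, so $U$ lies in one eigenspace, and hence in one of finitely many fixed hyperplanes. This has probability zero, because the annihilator of $U$ is null in $W^*$. That contradicts the choice of $g$, so $j$ is finite.

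If $X$ consists of subspaces with $j\geq2$, then their ordered bases form a grid in $W^j$, since two random $j$-spaces almost surely meet trivially. If $X$ consists of pairs, regard the larger member as a $j$-space of $W^*$. Ordered bases then form a grid in $W^j\times(W^*)^j$, since two random pairs almost surely have no member in common. Only (iii) remains.
\end{proof}

We record some properties of linear type. In (i) and (ii), $H$ acts by affine maps on a vector space over the prime field. In (i), $X$ is the whole space. In (ii) it is a quadric over $\F_2$, because the type of the form $\theta+\beta(v,\cdot)^2$, where $\theta$ polarizes to $\beta$, is determined by the trace of $\theta(v)$. Adding a coordinate in these two cases, we may always regard $X$ as a non-null set of $1$-spaces of an $\F_q$-space $W$, on which $H$ acts by semilinear maps. We use the same name for a subset of $X$ and for the set of vectors spanning its members. In (iii), $X$ meets every additive subgroup of finite index in $W$ in a non-null set.

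\section{Proof of Theorem B}\label{s:B}

An \emph{affine transvection} of an $\F_2$-space is a map $v\mapsto v+\chi(v)w$, where $\chi$ is a non-constant affine function, $w\neq0$, and $\chi(v+w)=\chi(v)$. We call $w$ its \emph{centre}.

\begin{Lem}\label{l:ident}
Suppose that $\Omega$ is an $\F_2$-space $V$ or a quadric in $V$, and that every $[a,b]$ with $a\neq b$ is the restriction of an affine transvection. Then $\De$ is standard.
\end{Lem}
\begin{proof}
The centre of $[a,b]$ is $a+b$, so every line is an affine plane. If $\Omega$ is a quadric, then $\{c\in\Omega\mid a+b+c\in\Omega\}$ is a hyperplane section of $\Omega$. It contains the support of $[a,b]$, which is another hyperplane section. By equidistribution the two coincide, so $\De$ is quadratic.

If $\Omega=V$, then the indicator function $V^3\to\F_2$ of $N$ is symmetric, is affine in each variable, and vanishes when two variables are equal. Expanding it into multilinear parts shows that it is the left side of \eqref{e:phi}, with $\beta$ and $\psi$ alternating. The pair is admissible because $F(a,b)\neq\emptyset$ for $a\neq b$.
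\end{proof}

\begin{proof}[Proof of Theorem B(a)]
The group $L=\L_\infty(\De)$ contains every $[a,b]=[\infty,a]^{-1}[\infty,a,b]$. As $n>2\lambda+2$, it is primitive on $\Omega$ by \cite[Theorem A(a)]{GGPS}. If $c\in F(a,b)$, then $[b,c]$ fixes $a$ and sends $b$ to $c$. So the diagonal is the only null orbit of $L$ on $\Omega^2$. By Lemma~\ref{l:path}, a grid for $L$ would then have a non-null fibre, which is impossible. Theorem~\ref{t:reduce} shows that $L$ has linear type, with $X=\Omega$.

Suppose that (iii) holds, and let $g$ be a semilinear map inducing $[a,b]$. The additive groups $\{v\mid v^g=sv\}$, for scalars $s$, meet pairwise trivially. Exactly one of them, say $U_{ab}$, has finite index, and $F(a,b)\approx X\cap U_{ab}$. It follows that any three sets $F(a,y_i)$ with $y_i\neq a$ have non-null intersection. Choose generic vectors $y_1,y_2,y_3\in X$ with $a:=y_1+y_2+y_3\in X$, and a generic $b\in\bigcap_iF(a,y_i)$. Each $y_i$ lies in $F(a,b)$, and hence by genericity in $U_{ab}$. So $a\in U_{ab}$, although $[a,b]$ moves $a$. This is a contradiction.

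Thus the moves are affine maps over the prime field. The displacements $c^{[a,b]}-c$ form a subspace $D_{ab}$ of order $1/\delta$, and each value is taken on a set of measure $\delta$. Fix $a$, and let
\[Z:=\{w-b\mid b\neq a,\ 0\neq w\in D_{ab}\}.\]
Given $z=w-b\in Z$, the set $\{a,b,c,c+w\}$ is a line for a set of $c$ of measure $\delta$. For these $c$ we have $z\in D_{ac}-c$. Counting gives $|Z|\leq\delta^{-2}$.

If $|D_{ab}|>2$, there are non-zero $w_1,w_2,w_3\in D_{ab}$, not necessarily distinct, with $w_1+w_2=w_3$. Then $b\in Z-Z-Z$, which fails for almost all $b$. So all the $D_{ab}$ have order $2$, the moves are affine transvections over $\F_2$, and Lemma~\ref{l:ident} applies.
\end{proof}

For the rest of the paper $G$ is primitive and $\De$ is not full. By Lemmas~\ref{l:fix} and~\ref{l:nogrid} and Theorem~\ref{t:reduce}, $G$ has linear type on $X=\Omega\setminus\{\infty\}$, over a finite field $\F_q$. For a hole $x$ we identify $\Omega\setminus\{x\}$ with $X$ by means of $[x,\infty]$. A sum of $k$ vectors of $X$ has at most $q^k$ images under the stabilizer of the corresponding $k$ points. So Lemma~\ref{l:count} applies to these tuples, and its bounds are infinitesimal.

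\begin{Lem}\label{l:noloop}
Almost every discrete hole is degenerate. Hence a non-null set of holes are not discrete.
\end{Lem}
\begin{proof}
Let $T$ be a loop at $x$. A non-null set of triples $\y\in T^3$ have their sum $z$ in $T$. For almost all of them $F(x,z)$ contains $\y$. Moreover $F(x,b)$ contains $\y$ and $z$ for a set of $b$ of measure $\delta$. By Lemma~\ref{l:count}(b), only a null set of holes have loops. Now use Lemma~\ref{l:comb}.
\end{proof}

Fix a generic hole $x$ that is not discrete. Write $F_b=F(x,b)$, and let $\Omega_1$ be the union of the non-null twin classes at $x$, so that $\mu(\Omega_1)<1$. When $F_b\cap F_c$ is non-null, put $U_{bc}:=\langle F_b\cap F_c\rangle\leq W$.

\begin{Lem}\label{l:agree}
The following statements hold.
\begin{itemize}
\item[(a)] For almost all $b,c$ with $F_b\cap F_c$ non-null, $F_b\cap U_{bc}\approx F_b\cap F_c\approx F_c\cap U_{bc}$.
\item[(b)] If $b\in\Omega_1$, then $F_b$ is essentially contained in $\Omega_1$. For almost all $b\notin\Omega_1$, the set $F_b\cap\Omega_1$ is null.
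\item[(c)] Let $b\notin\Omega_1$ be generic, and let $\Xi\leq W^*$ be countable. For almost every $c$ with $F_b\cap F_c$ non-null, the subspace $M_c:=(U_{bc}^\perp\cap\Xi)^\perp$ properly contains $U_{bc}$, and
\[\mu(Y\cap F_c)=\frac{\mu(Y\cap M_c)}{|M_c:U_{bc}|}\]
for every measurable $Y\subseteq F_b$ with spectrum in $\Xi$.
\end{itemize}
\end{Lem}
\begin{proof}
(a) By Lemma~\ref{l:count}(a), for every $k$ the sum of $k$ random vectors of $F_b\cap F_c$ lies in $F_b\setminus F_c$ with probability zero. Apply Lemma~\ref{l:span}, and then interchange $b$ and $c$.

(b) We first claim that if $S$ and $E$ are non-null, and $S\times E$ is essentially contained in $N_x$, then $S$ and $E$ are essentially contained in $\Omega_1$. For almost all $b,c\in S$ we have $U_{bc}\geq\langle E\rangle$. By (a), on each of the finitely many cosets of $\langle E\rangle$, the sets $F_b$ and $F_c$ are essentially equal or essentially disjoint. By Lemma~\ref{l:eqdis}, $S$ is essentially covered by countably many twin classes. This proves the claim for $S$, and by symmetry for $E$.

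If $b\in\Omega_1$, apply the claim to the twin class of $b$ and the set $F_b$. This gives the first statement of (b). The second follows by symmetry and Fubini.

(c) Suppose that $U_{bc}$ equals one subspace $U$ for a non-null set $S$ of points $c$. By (a), the claim applies to $S$ and $F_b\cap U$. So $F_b\cap\Omega_1$ is non-null, contrary to (b). As $\Xi$ has only countably many finite subspaces, it follows that $U_{bc}^\perp\not\leq\Xi$ for almost all $c$. Thus $M_c\neq U_{bc}$.

By (a), $Y\cap F_c\approx Y\cap U_{bc}$. The measure of this set in $W$ is the average of $\widehat1_Y$ over $U_{bc}^\perp$, and only the terms in $M_c^\perp$ contribute. This gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem B(b)]
Let $b\notin\Omega_1$ be generic. By Lemma~\ref{l:agree}, $\mu(F_b\cap F_c)\leq\delta/q$ for almost all $c$, and this measure is zero for $c\in\Omega_1$. Its mean over $c$ is $\delta^2$. Therefore
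\begin{equation}\label{e:q}
q\delta\leq1-\mu(\Omega_1).
\end{equation}
In particular $q\leq1/\delta$, as required.
\end{proof}

\section{Proof of Theorem C}\label{s:C}

We now suppose also that $n\geq7\lambda/2$, so that $\delta\geq3/7$. By \eqref{e:q}, $q=2$. Let $V$ be the affine span of $X$ in $W$, with an origin chosen. Then $G\leq\AGL(V)$, and $X$ is obtained by removing at most one point from a set $Q$, which is $V$ or a quadric. In particular $X$ is equidistributed.

\subsection{Collinearity at a single hole}

\begin{Lem}\label{l:half}
We have $\delta=\frac12$, and $\mu(F(x,b)\cap F(x,c))=\frac14$ for almost all $x,b,c$.
\end{Lem}
\begin{proof}
Keep the hole $x$ of Lemma~\ref{l:agree}. If $\Omega_1$ were non-null, then its measure would be at least $\delta$, and \eqref{e:q} would give $\delta\leq\frac13$. So $\Omega_1$ is null. Countably many generic sets $F_b$ essentially cover $\Omega$. Hence Lemma~\ref{l:agree}(c) shows, for every measurable $Y$, that $\mu(Y\cap F_c)\leq\frac12\mu(Y)$ for almost all $c$.

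Let $\omega(b,y)$ be the conditional expectation of the indicator of $N_x$ on the product $\sigma$-algebra of $\Omega\times\Omega$. We have just shown that $\omega\leq\frac12$. For each bounded measurable $f$ we have $\int_{F_b}f=\int\omega(b,y)f(y)\,dy$ for almost all $b$. Use this twice, together with $(\frac12-\omega(b,y))(\frac12-\omega(c,y))\geq0$. For almost all $b,c$ we obtain
\[\mu(F_b\cap F_c)=\int\omega(b,y)\,\omega(c,y)\,dy\geq\delta-\tfrac14.\]

Fix a generic $b$, and apply Lemma~\ref{l:agree}(c) with $\Xi$ spanned by the spectrum of $F_b$. Since $\delta/4<\delta-\frac14$, almost every $c$ has $|M_c:U_{bc}|=2$, and hence $\mu(F_b\setminus M_c)\leq\frac12-\delta$. Suppose that, for two such points $c,c'$ (possibly equal), $V\cap M_c\cap M_{c'}$ has codimension at least $2$ in $V$. Then $\delta\leq\frac14+2(\frac12-\delta)$, so $\delta\leq\frac5{12}<\frac37$, a contradiction.

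So one of the sets $V\cap M_c$, say $M$, is contained in all the others. The set $Y=F_b\cap M$ is non-null and has spectrum in $\Xi$. Thus $\mu(Y\cap F_c)=\frac12\mu(Y)$ for almost all $c$. The mean of the left side is $\delta\mu(Y)$, so $\delta=\frac12$. Since $\omega$ has mean $\delta$, it equals $\frac12$ almost everywhere.

This proves the lemma for almost all non-discrete holes. Let $A$ be the set of degenerate holes. For measurable $U$, the set $N\cap(U\times U\times\Omega)$ has measure $\frac12\mu(U)^2$. By Lemma~\ref{l:noloop}, the holes outside $A$ contribute $\frac12\mu(U)^2(1-\mu(A))$ to this. So Lemma~\ref{l:comb}, with $\eta=\frac12\mu(A)$, shows that $A$ is null.
\end{proof}

Let $\varphi\colon\Omega^3\to\F_2$ be the indicator of $N$, and put $e_{xy}(z)=(-1)^{\varphi(x,y,z)}$. For generic $x$, Lemma~\ref{l:half} says that almost any two of the functions $e_{xy}$ are orthogonal. By Bessel's inequality, for every bounded measurable $f$,
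\begin{equation}\label{e:qr}
\int f\,e_{xy}\,d\mu=0\quad\text{for almost all }y.
\end{equation}

Let $\kappa_x\colon\Omega\setminus\{x\}\to X\subseteq V$ be the chart given by $[x,\infty]$. Call $(y_0,y_1,y_2,y_3)$ an \emph{$x$-quadruple} if $\sum\kappa_x(y_i)=0$. By \eqref{e:transport}, $[a,b]$ sends $a$-quadruples to $b$-quadruples. Any three entries of a generic $x$-quadruple form a generic triple.

\begin{Lem}\label{l:form}
For almost every $x$ there are an alternating form $\beta_x$ on $V$ and a function $h_x\colon X\to\F_2$ such that, in the chart $\kappa_x$,
\[\varphi(x,y,z)=\beta_x(y,z)+h_x(y)+h_x(z)\quad\text{for almost all }y,z.\]
Consequently, for a generic $x$-quadruple and generic $b$,
\begin{equation}\label{e:parity}
\sum_{i=0}^3\varphi(x,b,y_i)=\sum_{i=0}^3h_x(y_i)=\sum_{i=1}^3\varphi(x,y_0,y_i).
\end{equation}
\end{Lem}
\begin{proof}
Take a generic $x$-quadruple, and put $t=\int\prod_ie_{xy_i}$. By \eqref{e:qr}, products of one, two or three of the $e_{xy_i}$ have mean zero. So the set of $b$ lying in all four sets $F(x,y_i)$ has measure $(1+t)/16$, and the set lying in just the first three has measure $(1-t)/16$. By Lemma~\ref{l:count}(a) one of these is zero. Hence $t=\pm1$, and $\sum_i\varphi(x,b,y_i)$ is essentially independent of $b$.

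Fix a generic $b_0$. By Lemma~\ref{l:blr}, for almost all $b$ the function $\varphi(x,b,\cdot)+\varphi(x,b_0,\cdot)$ is essentially affine. Let $\ell_b\in V^*$ be its linear part. By the previous paragraph and the symmetry of $\varphi$, we have $\sum_i\ell_{y_i}=0$ for almost all $x$-quadruples. So $b\mapsto\ell_b$ is essentially affine too. Thus, almost everywhere,
\[\varphi(x,y,z)=\beta(y,z)+h(y)+h'(z)\]
with $\beta$ bilinear. Summing over $\{y,y'\}\times\{z,z'\}$ and using symmetry shows that $\beta$ is symmetric. Then $h'=h+k$ almost everywhere, for a constant $k$.

It remains to show that the affine function $d(y)=\beta(y,y)+k$ is zero. If it is not, choose a non-null internal $S\subseteq X$ on which $d=1$ and $h$ is constant. Consider a random $x$-quadruple in $S$. Almost surely $t=1$, and the number of $i\geq1$ with $\varphi(x,y_0,y_i)=1$ is odd.

Each of these three events has probability $\frac12$. Indeed, the density of $(y_0,y_i)$ is proportional to $1_S(y_0)1_S(y_i)(1_S*1_S)(y_0+y_i)$. Fourier expansion writes this as a combination of product functions with absolutely summable coefficients, and \eqref{e:qr} applies to each of them. So the number of events that occur has mean $\frac32$, and all three occur with probability $\frac14$. When they do, $F(x,y_0)$ contains $y_1,y_2,y_3$, and $F(x,b)$ contains the whole quadruple for a set of $b$ of measure $\frac18$. By Lemma~\ref{l:count}(b), this happens only for a null set of $x$.
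\end{proof}

\subsection{Comparing two holes}

\begin{Lem}\label{l:join}
For almost all $b,c,y_0,y_1,y_2$ with $y_1,y_2\in F(b,y_0)\cap F(c,y_0)$, there is a non-null set of $x$ such that $y_0,y_1,y_2\in F(b,x)\cap F(c,x)$.
\end{Lem}
\begin{proof}
Put $Z(y)=\{x\mid\varphi(b,y,x)=\varphi(c,y,x)\}$. The set in question has measure $\frac1{64}\int\prod_i(1-e_{by_i})(1-e_{cy_i})$. By \eqref{e:qr}, a term of the expansion vanishes if, for some $i$, it contains exactly one of $e_{by_i}$ and $e_{cy_i}$. The measure is therefore
\[\frac1{64}\int\prod_i(1+e_{by_i}e_{cy_i})=\frac18\,\mu\big(Z(y_0)\cap Z(y_1)\cap Z(y_2)\big).\]
By hypothesis $y_0\in Z(y_1)\cap Z(y_2)$. Fix $b,c,y_1,y_2$, and let $S$ be the set of $y_0\in Z(y_1)\cap Z(y_2)$ for which the right side is zero. We must show that $S$ is null.

Suppose not. By definition, $Z(y)\cap S$ is null for every $y\in S$. Shrink $S$ so that $h_b$ and $h_c$ are constant on it. Then the function
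\[\gamma(y,z):=\beta_b(\kappa_b(y),\kappa_b(z))+\beta_c(\kappa_c(y),\kappa_c(z))\]
equals $1$ almost everywhere on $S\times S$, and equals $0$ on the diagonal. Take a generic $b$-quadruple $(z_0,\dots,z_3)$ in $S$. Then $\sum_i\gamma(z_i,z)=\ell(\kappa_c(z))$ for a linear functional $\ell$, which vanishes almost everywhere on $\kappa_c(S)$. There are only finitely many such functionals, and $z_0$ is generic, so $\ell(\kappa_c(z_0))=0$. But $\sum_i\gamma(z_i,z_0)=0+1+1+1=1$, a contradiction.
\end{proof}

\begin{Lem}\label{l:transv}
For almost all $a,a'$, the move $[a,a']$ agrees almost everywhere, in the chart $\kappa_a$, with an affine transvection.
\end{Lem}
\begin{proof}
Work in the chart $\kappa_a$, and write $\beta=\beta_a$ and $h=h_a$. Let $b$ be a generic point moved by $[a,a']$, let $\{a,a',b,b'\}$ be the resulting line, and put $w=b+b'$. Let $c\in X$ be a generic point of
\[H:=\{c\in V\mid\beta(b+c,w)=0\}.\]
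We will show that $\{a,a',c,c+w\}$ is a line.

Since $\varphi(a,b,b')=0$, the point $b$ belongs to
\[S:=\{y\in X\cap(X+w)\mid h(y)+h(y+w)=\beta(b,w)\}.\]
For given $w$ there are only two possibilities for $S$, and $(w,b)$ is generic. So $S$ is non-null, and by \eqref{e:qr} so is $S\cap F(a,b)\cap F(a,c)$. Choose $y_1$ generically in the latter set, and put $y_2=y_1+w$. Then $(a,b,c,y_1,y_2)$ is generic, and Lemma~\ref{l:form} gives $y_2\in F(a,b)\cap F(a,c)$. By Lemma~\ref{l:join} we may choose a generic $x$ with $a,y_1,y_2\in F(b,x)\cap F(c,x)$.

Now $(b,b',y_1,y_2)$ is an $a$-quadruple. Applying $[a,b]$, we see that $\y:=(a,a',y_1,y_2)$ is a $b$-quadruple. At the hole $b$, the right side of \eqref{e:parity} for $\y$ is $0+1+1=0$. So an even number of the entries of $\y$ lie in $F(b,x)$, and hence all four do. Thus $\y$ is an $x$-quadruple.

By \eqref{e:parity} at the hole $x$, the numbers of entries of $\y$ in $F(x,b)$ and in $F(x,c)$ have the same parity. So all four lie in $F(x,c)$, and $\y$ is a $c$-quadruple. Applying $[c,a]$, we find that $(c,(a')^{[a,c]},y_1,y_2)$ is an $a$-quadruple. Therefore $(a')^{[a,c]}=c+w$, and $\{a,a',c,c+w\}$ is a line.

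So $[a,a']$ translates almost every point of $X\cap H$ by $w$. Its support has measure $\frac12$, and $H$ has codimension at most $1$. Hence $H$ is a hyperplane, and almost every point outside $H$ is fixed. Finally $H+w=H$, because $\beta$ is alternating.
\end{proof}

\subsection{Proof of Theorem C}

It remains to remove the exceptional null sets. This is possible because $F(a,y)$ has measure $\frac12$ for \emph{every} pair of distinct points.

\begin{proof}[Proof of Theorem C]
Fix a generic hole $o$. Compose each $\kappa_a$ with an element of $\AGL(V)$, chosen to maximize its agreement with $\kappa_o$. For all $a,b$ there is a unique $g_{ab}\in\AGL(V)$ such that
\begin{equation}\label{e:gab}
\kappa_b(y^{[a,b]})=g_{ab}(\kappa_a(y))\quad\text{for all }y\neq a.
\end{equation}
Call $a$ \emph{good} if $\kappa_a=\kappa_o$ almost everywhere and, for almost all $b$, the move $[a,b]$ is essentially an affine transvection in this chart. By Lemma~\ref{l:transv} and \eqref{e:gab}, $o$ is good and so is almost every point.

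If $a$ and $b$ are good, then $g_{ab}$ represents $[a,b]$ almost everywhere in the chart $\kappa_o$. Affine maps that agree almost everywhere on $X$ are equal. So $g_{ab}=g_{ba}$ is an involution, and for good $a$ and almost all $b$ it is an affine transvection. For fixed good $a$, a given centre occurs for at most two good $b$, since by Lemma~\ref{l:rigid} the corresponding supports are essentially disjoint.

\emph{Step 1: the charts at good points agree exactly.} Fix any $y\in\Omega$. Consider generic $a,b$ such that $\{a,b,y\}$ lies in a line $\{a,b,y,d\}$. The pairs $(a,d)$ and $(b,d)$ are generic, so $\kappa_a(d)=\kappa_o(d)=\kappa_b(d)$. By \eqref{e:gab},
\[\kappa_a(y)=g_{ba}(\kappa_b(d))=g_{ab}(\kappa_a(d))=\kappa_b(y).\]
For given $a$ these points $b$ form a set of measure $\frac12$. Hence, outside a null set, $b\mapsto\kappa_b(y)$ takes at most two values.

Now let $a\neq y$ be any good point. For almost all $b\in F(a,y)$, the vector $\kappa_b(y)=g_{ab}(\kappa_a(y))$ differs from $\kappa_a(y)$ by zero or by the centre of $g_{ab}$. There are at most two possible differences, so the second alternative almost never occurs. Thus $\kappa_b(y)=\kappa_a(y)$ for almost all $b\in F(a,y)$.

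Taking $a$ generic and combining the two cases, we see that $\kappa_b(y)$ has a single value $\kappa(y)$ for almost all $b$. The second case then gives $\kappa_a(y)=\kappa(y)$ for every good $a\neq y$.

The map $\kappa\colon\Omega\to V$ is therefore injective, and we use it to regard $\Omega$ as a subset of $V$. For distinct good $a,b$, the move $[a,b]$ is the restriction of the affine involution $g_{ab}$. As it fixes half of $\Omega$, it has the form $y\mapsto y+\chi_{ab}(y)(a+b)$ with $\chi_{ab}$ affine. On $\Omega$ we have $\chi_{ab}=1+\varphi(a,b,\cdot)$.

\emph{Step 2: every point is good.} Let $x\in\Omega$, and let $b\neq x$ be good. By equidistribution we can write $x=x_1+x_2+x_3$ with each $x_i$ good and different from $b$. For good $c\neq b,x$, the description of $[b,c]$ shows that $c^{[x,b]}=c+\chi_{bc}(x)(x+b)$. Moreover
\[\chi_{bc}(x)=\sum_i\chi_{bc}(x_i)=\sum_i\chi_{bx_i}(c),\]
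and the last expression is affine in $c$. Since $[x,b]$ is an involution fixing half of the points, it is essentially an affine transvection. By \eqref{e:gab}, $\kappa_x$ agrees almost everywhere with an affine image of $\kappa_o$. By our normalization it agrees almost everywhere with $\kappa_o$ itself. So $x$ is good.

\emph{Step 3: conclusion.} Every elementary move is now the restriction of an affine transvection, and $\Omega\setminus\{o\}=X$. Two distinct polynomial functions of degree at most $2$ differ on at least a quarter of $V$. As $\Omega\approx Q$, an affine bijection that preserves $\Omega$ must therefore preserve $Q$. The moves generate a transitive group on $\Omega$, so $\Omega\subseteq Q$. Since $|Q|\leq|X|+1=|\Omega|$, we have $\Omega=Q$. By Lemma~\ref{l:ident}, $\De$ is standard.

The remaining assertions follow from Theorem A and \cite[Theorem B]{GGS}.
\end{proof}

\section{Open questions}\label{s:open}

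\subsection{The remaining parameters}

For $(2+\epsilon)\lambda\leq n<7\lambda/2$ and $n$ large, Theorem B reduces the conjecture of \cite{GGS} to groups of linear type over bounded fields. For fixed $\epsilon$, this leaves only $O(\log x)$ values of $n$ up to $x$.

\begin{Qu}
Does Theorem C hold with $7/2$ replaced by $2+\epsilon$? Can $n_0$ be made explicit?
\end{Qu}

\subsection{Steiner quadruple systems}

Our classification arguments rely on counters that stay in place during a move. When $n=2\lambda+2$ there are none.

\begin{Qu}
Is every Steiner quadruple system with primitive hole stabilizer full?
\end{Qu}

\end{document}
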